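\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\mA}{\mathcal A}
\newcommand{\eps}{\varepsilon}
\newcommand{\hp}{{\rm h_{pol}}}
\newcommand{\hh}{{\rm h}}
\def\leq{\leqslant}
\def\geq{\geqslant}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{pte}{Property}[section]
\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\title{Entropy gaps for the flat metrics on tori of every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{small}
\noindent\textbf{Abstract.}
Bernard and Labrousse proved that a two torus of polynomial entropy less than two is flat. We show that it is enough to count the geodesics which follow a prescribed direction, and that in this form the theorem holds in every dimension, with the same optimal constant. For the polynomial entropy itself, we obtain the optimal lower bound $d$ on the $d$-torus as soon as one Aubry set is a tame proper subset, and for every non-flat metric when $d=3$.

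\medskip
\noindent\textbf{R\'esum\'e.}
Une version directionnelle de l'entropie polynomiale caract\'erise les tores plats en toute dimension. L'entropie polynomiale d'un tore de dimension $d$ vaut au moins $d$ d\`es qu'un ensemble d'Aubry est une partie stricte mod\'er\'ee, ainsi que pour toute m\'etrique non plate si $d=3$.

\tableofcontents
\end{small}

\section{Introduction}

The topological entropy does not single out the flat metrics on a torus, since it also vanishes for the tori of revolution. The polynomial entropy $\hp$ of Marco \cite{Mar} does better. Labrousse \cite{L1} showed that $\hp\geq d-1$ for each geodesic flow on $\T^d$, with equality for the flat metrics, whereas a generic two torus of revolution has $\hp=2$, see \cite{L1,LM}. After a local result of Labrousse \cite{L2}, Bernard and Labrousse \cite{BL} proved that a $C^2$ metric on $\T^2$ with $\hp<2$ is flat. Their proof rests on the cyclic ordering of minimizing geodesics, which is special to surfaces.

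We strengthen this theorem and extend it to all dimensions. For $\theta\in[0,1]$, let $\hh_\theta$ be defined like $\hp$, but counting only those geodesics of length $T$ which follow a common direction, up to an error $T^{-\theta}$, during at least half of the time (Definition \ref{defdir}). Then $\hh_1\leq\hh_\theta\leq\hh_0=\hp$.

\begin{thm}\label{maindir}
Let $g$ be a $C^2$ metric on $\T^d$, $d\geq2$, and let $\theta\in[0,1]$. If $g$ is flat, then $\hh_\theta=(1-\theta)(d-1)$. Otherwise,
\[
\hh_\theta\geq(1-\theta)(d-1)+2\theta .
\]
Thus the flat metrics are the only minimizers of $\hh_\theta$, for each $\theta>0$. In particular, if $\hh_1<2$, then $\hh_1=0$ and $(\T^d,g)$ is isometric to a flat torus.
\end{thm}

Since $\hh_1\leq\hp$, the case $d=2$ contains the theorem of \cite{BL}. At the endpoint $\theta=0$, one expects that $\hp\geq d$ for each non-flat metric. We prove this under an assumption on a single Aubry set, with no integrability or smallness hypothesis. The tame sets of the statement (Definition \ref{deftame}) include the compact $C^1$ submanifolds and the compact subanalytic sets.

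\begin{thm}\label{mainpol}
Let $g$ be a $C^2$ metric on $\T^d$. We have $\hp\geq d$ in each of the following cases:
\begin{enumerate}
\item[(a)] some projected Aubry set of $g$ is a tame proper subset of $\T^d$;
\item[(b)] $d=3$ and $g$ is not flat.
\end{enumerate}
\end{thm}

Case (a) applies when some Aubry set is a finite union of closed geodesics. It also applies to each warped product $g_0+f^2dx_d^2$, where $g_0$ is any $C^2$ metric on $\T^{d-1}$ and $f>0$ is analytic and not constant. The bounds $\hh_1\geq2$ and $\hp\geq d$ are attained in every dimension (Remark \ref{sharp}). We do not prove that $\hp\geq d$, nor that $\hp>d-1$, for all non-flat metrics when $d\geq4$.

The entropies are defined in Section \ref{secentro}. In Section \ref{secaubry}, we reduce both theorems to two counting estimates by means of weak KAM theory. These estimates are proved in Section \ref{secproof}. As in \cite{Mar,LM,BL}, we count orbits by their homology class and their phase. The cyclic ordering is replaced by a bound on the time spent far from an Aubry set and, for Theorem \ref{mainpol}, by an arithmetic restriction on the almost periods of closed geodesics.

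\section{The polynomial entropy in a prescribed direction}\label{secentro}

Let $g$ be a $C^2$ metric on $\T=\R^d/\Z^d$, and let $\phi^t$ be its geodesic flow on the unit tangent bundle $X$. For $v\in X$, we denote by $\gamma_v:\R\to\R^d$ a lift of the geodesic of $v$. The Euclidean norm is written $|\cdot|$.

We fix a Riemannian distance $d_X$ on $X$ which dominates the Euclidean distance of the base points, and set
\[
d_T(v,v')=\max_{0\leq t\leq T}d_X(\phi^tv,\phi^tv').
\]
We always take $\eps<1/4$. If $d_T(v,v')<\eps$, the lifts can then be chosen so that $|\gamma_v-\gamma_{v'}|<\eps$ on $[0,T]$. A set is $(T,\eps)$-separated if its distinct points are at $d_T$-distance at least $\eps$. With $S_T(\eps)$ the largest cardinal of such a set,
\[
\hp=\lim_{\eps\to0}\limsup_{T\to\infty}\frac{\log S_T(\eps)}{\log T}.
\]

\begin{Def}\label{defdir}
Let $S_T(\eps,r)$ be the largest cardinal of a $(T,\eps)$-separated set $E$ with the following property. There exists $h\in\R^d$ such that, for each $v\in E$, some interval $[a,b]\subset[0,T]$ satisfies
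\[
b-a\geq\frac T2\qquad\text{and}\qquad\left|\frac{\gamma_v(b)-\gamma_v(a)}{b-a}-h\right|\leq r .
\]
For $\theta\in[0,1]$ we set
\[
\hh_\theta=\lim_{\eps\to0}\limsup_{T\to\infty}\frac{\log S_T(\eps,T^{-\theta})}{\log T}.
\]
\end{Def}

A ball of radius $Cr$ is covered by a bounded number of balls of radius $r$. Multiplying $r$ by a constant therefore changes $S_T(\eps,r)$ by a bounded factor. Since mean velocities are bounded, this gives $\hh_0=\hp$.

In the sequel, $C$ denotes various positive constants. They may depend on $g$, on $\eps$ and on the other fixed data, but not on $T$, $r$, or the parameter $N$ introduced below.

\begin{pte}\label{flat}
If $g$ is flat, then $C^{-1}(rT)^{d-1}\leq S_T(\eps,r)\leq C(rT)^{d-1}$ for small $\eps$ and $1/T\leq r\leq1$.
\end{pte}

\begin{proof}
Flat coordinates differ from linear ones by a bounded map. This changes the mean velocities by $O(1/T)$, so we can assume that $g$ is constant. We are then counting lines whose velocity lies in a cap of radius $r$ of the unit sphere. Two such lines are close for $d_T$ exactly when their base points are close and their velocities differ by a small multiple of $1/T$.
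\end{proof}

\begin{rem}\label{sharp}
Let $M$ be a two torus of revolution with $\hp=2$, and consider its product with a flat $\T^{d-2}$. The geodesics are $t\mapsto(\gamma(\sigma t),y+tv)$, where $\gamma$ is a unit speed geodesic of $M$, $\sigma\geq0$ and $\sigma^2+|v|^2=1$. An $\eps/T$-net of the pairs $(\sigma,v)$ has $O(T^{d-2})$ points, and each of them contributes at most $T^{2+o(1)}$ separated orbits. Hence $\hp\leq d$.

If $v$ is prescribed up to $1/T$, then so is $\sigma^2$, up to a constant factor. Let $\sigma_0$ be the maximum of $T^{-1/2}$ and of the allowed values of $\sigma$. The net now has $O(1/\sigma_0)$ points, each contributing at most $(\sigma_0T)^{2+o(1)}$ orbits. Hence $\hh_1\leq2$. By Theorems \ref{maindir} and \ref{mainpol}, this product has $\hh_1=2$ and $\hp=d$ when the profile of $M$ is a Morse function.
\end{rem}

All our lower bounds use the following observation, which is proved by taking a maximal separated subfamily.

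\begin{lem}\label{greedy}
Let $(v_i)_{i\in I}$ be a finite family in $X$. Assume that, for each $i$, at most $M$ indices $j$ satisfy $d_T(v_i,v_j)<\eps$. Then the family contains a $(T,\eps)$-separated set of cardinal at least $\#I/M$.
\end{lem}

\section{Aubry sets and the stable norm}\label{secaubry}

\subsection{Some facts from weak KAM theory}

Let $\rho$ be the Riemannian distance on $\R^d$. The stable norm is the norm on $\R^d$ given on $\Z^d$ by $\|m\|=\lim\rho(0,nm)/n$. By a theorem of Burago \cite{Bu}, there exists $C_0$ such that
\begin{equation}\label{burago}
\|m\|\leq\rho(x,x+m)\leq\|m\|+C_0\qquad(x\in\R^d,\ m\in\Z^d).
\end{equation}
Let $B^*$ be the unit ball of the dual norm. A vector $h\neq0$ is a \emph{normal} at $c\in\partial B^*$ if $c\cdot h=\|h\|$.

A \emph{subsolution of class $c$} is a function $w:\R^d\to\R$ which is $1$-Lipschitz for $\rho$ and satisfies $w(x+m)=w(x)+c\cdot m$ for $m\in\Z^d$. Such functions exist if and only if $c\in B^*$. For $c\in\partial B^*$, the functions $w-c$ are the $c$-critical subsolutions of the geodesic Hamiltonian. Each $c\in\partial B^*$ has an Aubry set $\mA^*(c)\subset X$. It is a non-empty compact invariant set, and a graph over the projected Aubry set $\mA(c)\subset\T$. We often identify a subset of $\T$ with its preimage in $\R^d$. The following facts can be found in \cite{FS,Be1,Be2,FFR}.

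\begin{itemize}
\item[(A1)] Each subsolution of class $c$ is differentiable at each $x\in\mA(c)$, and its gradient is the unit vector of $\mA^*(c)$ above $x$.
\item[(A2)] Some $C^{1,1}$ subsolution of class $c$ satisfies $|\nabla w|_g<1$ outside $\mA(c)$. Each subsolution of class $c$ agrees on $\mA(c)$ with a $C^{1,1}$ one.
\item[(A3)] The restriction of the flow to $\mA^*(c)$ is chain recurrent.
\end{itemize}

We record two consequences, which go back to Massart \cite{Mas}. We say that a class $\xi$ is \emph{carried by} an open set $W\subset\T$ if there is a $C^1$ function $\psi$ on $\R^d$ such that $\psi(x+m)=\psi(x)+\xi\cdot m$ and the support of $d\psi$ is contained in $W$.

\begin{lem}\label{massart}
Let $c\in\partial B^*$.
\begin{enumerate}
\item If $c$ is a convex combination, with positive weights, of classes $c_i\in B^*$, then any $C^1$ subsolutions $w_i$ of classes $c_i$ have the same gradient on $\mA(c)$, namely the vector of $\mA^*(c)$.
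\item If $\xi$ is carried by $\T\setminus\mA(c)$, then $c+t\xi\in B^*$ for small $|t|$, and $\xi$ vanishes on each normal at $c$.
\end{enumerate}
\end{lem}

\begin{proof}
The convex combination of the $w_i$ is a subsolution of class $c$, so its gradient has norm one on $\mA(c)$. The first point follows by strict convexity. For the second, let $w$ be the strict subsolution of (A2). Then $w+t\psi$ is a subsolution for small $|t|$. For a normal $h$ we get $\|h\|+t\,\xi\cdot h\leq\|h\|$ for both signs of $t$.
\end{proof}

The next statement follows from the theorem of Burago and Ivanov on tori without conjugate points \cite{BI}. We reproduce their integral argument, in order to cover $C^2$ metrics.

\begin{prop}\label{hopf}
If $\mA(c)=\T$ for each $c\in\partial B^*$, then $g$ is flat.
\end{prop}

\begin{proof}
By (A1) and (A2), the subsolution $w_c$ of class $c$ is unique up to a constant, and it is $C^{1,1}$. Fix $x$. The map $c\mapsto\nabla w_c(x)$ from $\partial B^*$ to the unit sphere at $x$ is odd. It is also continuous. Indeed, if $c_j\to c$, then $w_{c_j}\to w_c$ locally uniformly after normalization. Hence $w_c$ grows at unit speed along the geodesic of any limit of $\nabla w_{c_j}(x)$, and this limit is $\nabla w_c(x)$. By Borsuk's theorem the map is onto. So each $v\in X$ belongs to an Aubry set, and
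\begin{equation}\label{speed}
\liminf_{t\to\infty}\|\gamma_v(t)-\gamma_v(0)\|/t\geq1 .
\end{equation}

John's ellipsoid theorem gives classes $c_i\in\partial B^*$ and weights $\lambda_i>0$ with $\sum\lambda_i=d$ and $\|h\|^2\leq\sum\lambda_i(c_i\cdot h)^2$ for all $h$. Let $f_i(v)=dw_{c_i}(v)$, and let $\bar f_i$ be the Birkhoff limit of $f_i$. By \eqref{speed}, $\sum\lambda_i\bar f_i^2\geq1$ almost everywhere. Integration against the Liouville probability measure gives
\[
1\leq\sum\lambda_i\int\bar f_i^2\leq\sum\lambda_i\int f_i^2=\sum\frac{\lambda_i}d=1 .
\]
Hence $f_i=\bar f_i$ almost everywhere, and the continuous function $f_i$ is invariant. The functions $w_{c_i}$ are thus affine along geodesics. Their Hessians vanish almost everywhere, so the scalar products of their gradients are constant. Choose $d$ of them with independent classes. Their Gram matrix is invertible, since a combination with zero gradient has zero class. They define a local, hence global, isometry of $(\R^d,g)$ onto a Euclidean space, which conjugates $\Z^d$ to a lattice of translations.
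\end{proof}

\subsection{Singular directions and the main estimates}

Let $W\subset\T$ be a non-empty open set and let $\delta\in\,]0,1[$. We denote by $J(W,\delta)$ the set of $h\in\R^d$ for which there is a subsolution $w$, of some class $c$, such that
\[
c\cdot h=\|h\|\qquad\text{and}\qquad|\nabla w|_g\leq1-\delta\ \text{ almost everywhere on }W .
\]
This is a cone, and it is closed by Ascoli's theorem. If $\overline W\cap\mA(c)=\emptyset$, then by (A2) all normals at $c$ belong to $J(W,\delta)$ for some $\delta$.

Let $J$ be the set of vectors of stable norm one which belong to one of these cones. We call them the \emph{singular directions}. Countably many pairs $(W,\delta)$ are enough to cover $J$. By Proposition \ref{hopf}, $J$ is not empty when $g$ is not flat.

The two propositions below are proved in Section \ref{secproof}.

\begin{prop}\label{loops}
Given $W$ and $\delta$, there exist $\eps$ and $C$ such that the following holds for all large $T$ and all $N\geq1$. Let $Z$ be a set of vectors $m\in\Z^d$ which satisfy $T/2\leq\|m\|\leq2T/3$ and lie within distance $N$ of $J(W,\delta)$. Then there is a $(T,\eps)$-separated set of cardinal at least
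\[
\frac{T\,\#Z}{CN^2},
\]
each of whose geodesics contains, in the time interval $[0,T]$, a minimizing arc from a point $x$ to $x+m$ with $m\in Z$.
\end{prop}

\begin{prop}\label{walls}
Let $L\neq\{0\}$ be a rational subspace of $\R^d$. Assume that each class vanishing on $L$ is carried by $W$, and that $J(W,\delta)\cap L$ has non-empty interior in $L$. Then there exist $\eps$ and $C$ such that $S_T(\eps)\geq T^d/C$ for all large $T$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{maindir}]
The flat case is Property \ref{flat}. If $g$ is not flat, choose $h\in J(W,\delta)$ with $\|h\|=1$. Let $1/T\leq r\leq1$ and $N=\sqrt d\,rT$. Let $Z$ be the set of integer vectors with $T/2\leq\|m\|\leq2T/3$ which lie within distance $N$ of the ray $\R_+h$. Comparing with the volume of a tube around the ray, we get $\#Z\geq TN^{d-1}/C$.

Each $m\in Z$ can be written $m=th+O(N)$ with $t\geq0$. By \eqref{burago}, a minimizing arc from $x$ to $x+m$ has length $\ell=t+O(N)$, and $\ell\geq T/2$. Its mean velocity is $m/\ell=h+O(r)$. Proposition \ref{loops} now gives
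\[
S_T(\eps,r)\geq C^{-1}T^2(rT)^{d-3}=C^{-1}(rT)^{d-1}r^{-2}.
\]
We conclude by taking $r=T^{-\theta}$.
\end{proof}

\begin{cor}\label{dimJ}
If $J$ has positive $a$-dimensional Hausdorff measure, then $S_T(\eps)\geq T^{2+a}/C$ for some $\eps$ and all large $T$. In particular, each non-flat metric satisfies $\hp\geq2+\dim_HJ$.
\end{cor}

\begin{proof}
One of the sets $J\cap J(W,\delta)$ has positive measure. For each fixed $R$, it then contains at least $T^a/C$ points at mutual distances at least $R/T$. On each of the corresponding rays, mark points with spacing $R$ and stable norm between $0.55\,T$ and $0.6\,T$. If $R$ is large, the nearest integer vectors to the marked points are all distinct. We apply Proposition \ref{loops} to these $T^{a+1}/C$ vectors, with $N=\sqrt d$.
\end{proof}

\subsection{Faces of the dual ball}\label{secfaces}

We now deduce Theorem \ref{mainpol} from Proposition \ref{walls}. We need the following semi-continuity criterion of Bernard \cite{Be2}, whose proof we include.

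\begin{lem}\label{usc}
Let $c\in\partial B^*$. Assume that $(u-w)(\mA(c))$ has empty interior for all subsolutions $u,w$ of class $c$. Then each neighborhood of $\mA(c)$ contains $\mA(c')$ for all $c'\in\partial B^*$ close to $c$.
\end{lem}

\begin{proof}
Otherwise there are classes $c_j\to c$ such that $\mA^*(c_j)$ has a Hausdorff limit $K$ containing a vector $v$ whose base point is not in $\mA(c)$. The set $K$ is invariant, and the flow on $K$ is chain recurrent by (A3). We can assume that subsolutions of classes $c_j$ converge to a subsolution $u$ of class $c$. Then $u$ grows at unit speed along the orbits of $K$.

Let $w$ be the strict subsolution of (A2), and view $f=u-w$ as a function on $K$. It is non-decreasing along orbits, with positive derivative when the base point is outside $\mA(c)$. We can thus choose $a\notin f(\mA(c))$ with $f(v)<a<f(\phi^1v)$. By compactness, there is $\eta>0$ such that all the maps $\phi^t$, $t\geq1$, send $v$ and $K\cap\{f\geq a\}$ into $\{f\geq a+\eta\}$. A chain in $K$ which starts at $v$ and has small jumps cannot come back to $v$. This is a contradiction.
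\end{proof}

\begin{Def}\label{deftame}
Let $A\subset\T$ be compact, and let $L(A)\subset\R^d$ be the span of the homology classes of the Lipschitz loops in $A$. We say that $A$ is \emph{tame} if:
\begin{itemize}
\item it has finitely many connected components, and any two points of a component are joined by a Lipschitz path in $A$;
\item it has an open neighborhood in which each loop has its class in $L(A)$.
\end{itemize}
\end{Def}

Lipschitz neighborhood retracts, such as compact $C^1$ submanifolds, are tame. So are compact subanalytic sets, since they have subanalytic triangulations and compact subanalytic arcs are rectifiable.

For a warped product $g_0+f^2dx_d^2$, the function $w=(\min f)\,x_d$ is a subsolution, with $|\nabla w|_g=\min f/f$. The vertical circles above the minima of $f$ have length $\min f$. Hence the class $c$ of $w$ lies in $\partial B^*$, and (A1) and (A2) give $\mA(c)=\{f=\min f\}\times\R/\Z$. This justifies the example given in the introduction.

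\begin{proof}[Proof of Theorem \ref{mainpol}(a)]
Let $A=\mA(c)\neq\T$ be tame. The subspace $L=L(A)$ is rational. The classes vanishing on $L$ are exact on a fixed neighborhood of $A$. Cutting off their primitives, we find a non-empty open set $W$, with $\overline W\cap A=\emptyset$, which carries all of them.

By (A1), the difference of two subsolutions of class $c$ is constant along each Lipschitz path in $A$. It takes finitely many values on $A$, so Lemma \ref{usc} applies. There is thus a neighborhood $V$ of $c$ in $\partial B^*$ such that $\mA(c')\cap\overline W=\emptyset$ for $c'\in V$. Each normal at a point of $V$ belongs to one of the closed sets $J(W,1/i)$, $i\geq2$. It also belongs to $L$, by Lemma \ref{massart}. In particular $L\neq\{0\}$. We will show that these normals fill a non-empty open subset of $L$. The result then follows from Baire's theorem and Proposition \ref{walls}.

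Let $\pi$ be the restriction of linear forms to $L$. The set $B_L^*=\pi(B^*)$ is the dual unit ball of $(L,\|\cdot\|)$.

We first check that $\pi(c)$ is an extreme point of $B_L^*$. Suppose that $\pi(c)=\frac12\pi(c_++c_-)$ with $c_\pm\in B^*$. The class $\xi=c-\frac12(c_++c_-)$ vanishes on $L$, so $c+t\xi\in B^*$ for some $t>0$. We have
\[
c=\frac1{1+t}(c+t\xi)+\frac t{2(1+t)}\,c_++\frac t{2(1+t)}\,c_- .
\]
By Lemma \ref{massart}, $C^1$ subsolutions of classes $c_+$ and $c_-$ have the same differential on $A$. So $c_+-c_-$ vanishes on the Lipschitz loops of $A$, that is, $\pi(c_+)=\pi(c_-)$.

Next, $\pi(V)$ contains an open neighborhood $V_L$ of $\pi(c)$ in $\partial B_L^*$. Indeed, a point $b\in\partial B_L^*$ close to $\pi(c)$ has a preimage close to $c$, and a positive multiple $c'$ of this preimage lies in $V$. Since $c'$ has a normal in $L$, we have $\pi(c')\in\partial B_L^*$. Hence $\pi(c')=b$.

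By Straszewicz's theorem, the extreme point $\pi(c)$ is a limit of exposed points. So some $h_0\in L$ attains its maximum on $B_L^*$ at a single point, which lies in $V_L$. Each $h\in L$ close to $h_0$ then attains its maximum in $V_L$, and is therefore a normal at a point of $V$.
\end{proof}

In dimension three, Sard's theorem takes the place of tameness, as in \cite{Mat,FFR}.

\begin{lem}\label{sard}
Let $d=3$, and let $\psi$ be a $C^{1,1}$ function on $\R^3$ whose differential vanishes on $\mA(c)$. Then $\psi(\mA(c))$ has measure zero.
\end{lem}

\begin{proof}
The set $\mA(c)$ is a union of geodesics, along which $\psi$ is constant. Each of them meets a plane $\{x_i=q\}$ with $q$ rational. So each value of $\psi$ on $\mA(c)$ is a critical value of its restriction to one of countably many planes. The critical values of a $C^{1,1}$ function of two variables form a null set, see \cite{Ba}.
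\end{proof}

\begin{proof}[Proof of Theorem \ref{mainpol}(b)]
By Proposition \ref{hopf}, some $A=\mA(c)$ is a proper subset. By (A1), (A2) and Lemmas \ref{sard} and \ref{usc}, the Aubry sets remain proper on a connected open neighborhood $V$ of $c$ in $\partial B^*$. The normals of stable norm one at a point $c'$ form a convex set which depends upper semi-continuously on $c'$. Their union over $c'\in V$ is thus a connected subset of $J$. If it is not a point, it has positive one-dimensional measure, and Corollary \ref{dimJ} concludes.

Assume that it is a point $h$. Then $V$ is an open subset of the plane $\{c'\cdot h=1\}$. Choose affinely independent $c_0,c_1,c_2\in V$ with barycenter $c$, and $C^{1,1}$ subsolutions $w_i$ of classes $c_i$. Define $\Phi:\R^3\to\R^3$ by $c_i\cdot\Phi=w_i$. This map commutes with the integer translations. By Lemma \ref{massart}, the $w_i$ have the same gradient on $A$, which has two consequences:
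\begin{itemize}
\item $\Phi(\gamma_v(t))=\Phi(\gamma_v(0))+th$ for each $v\in\mA^*(c)$;
\item if $\xi\cdot h=0$, then $\xi\cdot\Phi$ is a combination of the $w_i$ whose coefficients sum to zero, so $\xi\cdot\Phi(A)$ is a null set by Lemma \ref{sard}.
\end{itemize}
The set $\Phi(A)\subset\R^3$ is closed and periodic, and contains a line of direction $h$. It therefore contains a translate of the smallest rational subspace $L$ containing $h$. By the second point, $L=\R h$. (For related restrictions on the vertices of stable norms, see \cite{BIK}.)

Let $\xi$ be a primitive integer class vanishing on $L$. The set $\xi\cdot\Phi(A)\subset\R$ is closed, $1$-periodic and null. Choose a smooth function $\chi$, locally constant near this set, with $\chi(t+1)=\chi(t)+1$. The function $\chi(\xi\cdot\Phi)$ shows that $\xi$ is carried by $\T\setminus A$. Doing this for two independent classes, we get an open set $W$, with $\overline W\cap A=\emptyset$, which carries all classes vanishing on $L$. Since $J(W,\delta)$ contains the ray $\R_+h$ for some $\delta$, Proposition \ref{walls} applies.
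\end{proof}

\section{Lower bounds for the number of separated orbits}\label{secproof}

We fix $W$ and $\delta$. Both estimates rest on the fact that minimizing loops whose class is close to $J(W,\delta)$ seldom visit $W$.

\begin{lem}\label{time}
Let $N\geq1$, and let $m\in\Z^d$ lie within distance $N$ of $J(W,\delta)$. Then each minimizing geodesic from a point $x$ to $x+m$ spends a time at most $CN$ in $W$.
\end{lem}

\begin{proof}
Take $h\in J(W,\delta)$ with $|m-h|\leq N$, and let $w$ and $c$ be associated with $h$. Along the geodesic, the derivative of $w$ is at most $1$, and at most $1-\delta$ in $W$. If $\ell$ is the length and $\tau_W$ the time spent in $W$, then \eqref{burago} gives
\[
\delta\tau_W\leq\ell-c\cdot m\leq\|m\|-c\cdot m+C_0\leq2\|m-h\|+C_0 .\qedhere
\]
\end{proof}

\subsection{Minimizing loops}

\begin{proof}[Proof of Proposition \ref{loops}]
Choose $x_0$ and $\eps$ such that $W$ contains the ball of center $x_0$ and radius $3\eps$. There is $\tau\in\,]0,1/2[$ such that a geodesic which is within $2\eps$ of $x_0$ in $\T$ at time $t$ stays in $W$ during $[t-\tau,t+\tau]$.

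For $m\in Z$, choose a minimizing geodesic from $x_0$ to $x_0+m$, of length $\ell_m$ and initial velocity $v_m$. For each integer $j\in[0,T/4]$, set $v_{m,j}=\phi^{-j}v_m$. The geodesic of $v_{m,j}$ runs through the chosen arc during the interval $[j,j+\ell_m]$. For large $T$, this interval contains $[T/4,T/2]$ and is contained in $[0,T]$.

There are at least $T\#Z/4$ pairs $(m,j)$. Fix one of them, and let $F$ be the set of pairs whose vector is at $d_T$-distance less than $\eps$ from its vector. By Lemma \ref{greedy}, it is enough to show that $\#F\leq CN^2$. Any two geodesics of $F$ remain $2\eps$-close on $[0,T]$.

Consider a pair of $F$ with the smallest starting time. For each $(m,j)\in F$, the geodesic of this pair is within $2\eps$ of $x_0$ at time $j$, hence in $W$ during $[j,j+\tau]$. All these intervals lie in its minimizing part. By Lemma \ref{time}, $j$ takes at most $CN$ values on $F$.

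Consider now a pair of $F$ with the largest ending time. For each $(m,j)\in F$, its geodesic is in $W$ during $[j+\ell_m-\tau,j+\ell_m]$, and these intervals lie in its minimizing part. So the integer part of $j+\ell_m$ takes at most $CN$ values on $F$.

Finally, let $(m,j)$ and $(m',j)$ be pairs of $F$ with $|\ell_m-\ell_{m'}|\leq1$. Their lifts which start from $x_0$ at time $j$ remain $2\eps$-close, so $|m-m'|\leq C$. Hence $\#F\leq CN^2$.
\end{proof}

\subsection{Closed geodesics and their almost periods}

We turn to Proposition \ref{walls}. Let $k$ be the codimension of $L$. If $k\leq1$, then $J$ has positive $(d-2)$-dimensional measure and Corollary \ref{dimJ} applies. We thus assume that $k\geq2$, and set
\[
N=T^{1-1/k},\qquad s=N/T=T^{-1/k},\qquad\text{so that}\qquad Ns^{k-1}=1 .
\]
With this choice, a tube of length $N$ and radius $s$ in $\R^k$ has bounded volume. Many such tubes also contain a bounded number of integer points.

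\begin{lem}\label{arith}
For each $\kappa\geq1$ there exists $C$ with the following property. For large $T$, there is a set $P$ of at least $N^k/C$ vectors $a\in\Z^k$, with $N\leq|a|\leq2\sqrt kN$, such that
\[
\#\{a'\in\Z^k:\ |a'-\lambda a|\leq\kappa s\ \text{ for some }\lambda\in[-\kappa,\kappa]\}\leq C\qquad(a\in P).
\]
\end{lem}

\begin{proof}
Let $P_0$ be the set of $a=(q,p_2,\dots,p_k)$ with $N\leq q\leq2N$, $0\leq p_i<q$, and $p_2$ prime to $q$. Coprime pairs have positive density, so $\#P_0\geq N^k/C$.

Set $\sigma=2\kappa s$, which is less than $1/2$ for large $T$. If $a'=(j,a_2',\dots,a_k')$ is one of the vectors to be counted, then $|j|\leq(\kappa+1)q$ and $|a_i'-jp_i/q|\leq\sigma$ for each $i\geq2$. In particular $j$ determines $a'$. The number of vectors $a'$ is thus at most $C(1+\nu(a))$, where $\nu(a)$ is the number of $j\in\{1,\dots,q-1\}$ such that all the $jp_i/q$ are within $\sigma$ of an integer.

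Fix $q$ and such a $j$, and let $q'=q/\gcd(j,q)\geq2$. The fraction $jp_2/q$ has exact denominator $q'$, so $j$ can contribute only if $1/q'\leq\sigma$. When $p_i$ runs through $\{0,\dots,q-1\}$, the number $jp_i/q$ is equidistributed modulo one among the multiples of $1/q'$. It is within $\sigma$ of an integer for at most $(2\sigma+1/q')q\leq3\sigma q$ values of $p_i$. Therefore
\[
\sum_{a\in P_0}\nu(a)\leq\sum_{N\leq q\leq2N}q\,(3\sigma q)^{k-1}\leq CN^{k+1}s^{k-1}=CN^k .
\]
So $\nu$ is bounded by a constant on at least half of $P_0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{walls}]
After a change of basis of $\Z^d$, we have $L=\{0\}\times\R^{d-k}$. We write integer vectors as $m=(a,b)\in\Z^k\times\Z^{d-k}$. By hypothesis, there is a $C^1$ map $\Psi:\R^d\to\R^k$ such that $\Psi(x+m)=\Psi(x)+a$ and the support of $d\Psi$ is contained in $W$. We choose $\eps$ so small that $\Psi$ is constant on each closed ball of radius $2\eps$ centered outside $W$.

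Let $O\subset\R^{d-k}\setminus\{0\}$ be a closed ball such that $\{0\}\times O\subset J(W,\delta)$. Consider the classes $m=(a,b)$ with
\begin{equation}\label{classes}
N\leq|a|\leq2\sqrt kN,\qquad b\in TO .
\end{equation}
For each of them, let $\gamma_m$ be a lift of a shortest closed geodesic of class $m$, and let $\ell_m$ be its length. Thus $\gamma_m(t+\ell_m)=\gamma_m(t)+m$. There is a constant $C_1$ such that $T/C_1\leq\ell_m\leq C_1T$. By Lemma \ref{time}, $\gamma_m$ spends a time at most $CN$ in $W$ during each period.

An \emph{almost period} of $\gamma_m$ is a pair $(t',m')\in[-C_1T,C_1T]\times\Z^d$ such that
\[
|\gamma_m(t+t')-m'-\gamma_m(t)|\leq2\eps\qquad\text{for all }t\in\R .
\]
The left side is $\ell_m$-periodic, so it is enough to check this on one period. Write $m'=(a',b')$ and $\lambda=t'/\ell_m$. Since $t\mapsto\Psi(\gamma_m(t))-ta/\ell_m$ is periodic, we have
\[
\lambda a-a'=\frac1{\ell_m}\int_0^{\ell_m}\Big(\Psi\big(\gamma_m(t+t')-m'\big)-\Psi\big(\gamma_m(t)\big)\Big)\,dt .
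\]
The integrand is bounded, and vanishes when $\gamma_m(t)\notin W$. The right side is therefore $O(N/T)$. The same formula holds with the identity map in place of $\Psi$. We obtain a constant $\kappa\geq1$ such that
\begin{equation}\label{key}
|\lambda|\leq\kappa,\qquad|a'-\lambda a|\leq\kappa s,\qquad|m'-\lambda m|\leq2\eps
\end{equation}
for all almost periods of all the classes \eqref{classes}.

Let $P$ be given by Lemma \ref{arith} for this $\kappa$, and let $Z=P\times(TO\cap\Z^{d-k})$. Then
\[
\#Z\geq N^kT^{d-k}/C=T^{d-1}/C .
\]
Let $m\in Z$. By \eqref{key}, $a'$ takes at most $C$ values among the almost periods of $\gamma_m$. Each of these values confines $\lambda$ to an interval of length $2\kappa s/|a|\leq2\kappa/T$. It thus confines $t'$ to an interval of bounded length and, by the last inequality of \eqref{key}, $m'$ to a set of bounded diameter. We have proved:

\begin{itemize}
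\item[$(*)$] For $m\in Z$, the almost periods $(t',m')$ of $\gamma_m$ involve at most $C$ vectors $m'$ and at most $C$ integer values of $t'$.
\end{itemize}

Consider now the vectors $v_{m,j}\in X$ tangent to $\gamma_m$ at time $j$, for $m\in Z$ and integers $j\in[0,\ell_m]$. There are at least $T^d/C$ pairs $(m,j)$. Set $T'=2C_1T$ and fix $(m,j)$. If $d_{T'}(v_{m,j},v_{n,i})<\eps$, there exists $z\in\Z^d$ such that
\begin{equation}\label{close}
|\gamma_n(i+t)-z-\gamma_m(j+t)|<\eps\qquad(0\leq t\leq T').
\end{equation}
We use \eqref{close} at the times $t$ and $t+\ell_n$, for $t\in[0,\ell_m]$. This shows that $(\ell_n,n)$ is an almost period of $\gamma_m$. By $(*)$, there are at most $C$ possible classes $n$.

Fix such an $n$, and suppose that \eqref{close} holds for both $(i_1,z_1)$ and $(i_2,z_2)$. Then $(i_1-i_2,z_1-z_2)$ is an almost period of $\gamma_n$. By $(*)$ again, there are at most $C$ possible values of $i$.

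Each vector of the family is thus $\eps$-close, for $d_{T'}$, to a bounded number of others. Lemma \ref{greedy} gives $S_{2C_1T}(\eps)\geq T^d/C$ for all large $T$, which is the desired estimate.
\end{proof}

\end{document}
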